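\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sq}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Prescribed Hermitian-Yang-Mills measures]{Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills measures}
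\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which non-negative distributions are Hermitian-Yang-Mills tensors. Let $E$ be a holomorphic vector bundle on a compact Hermitian manifold $(M,\omega_g)$, and let $P\geq 0$ be a Hermitian tensor with distribution coefficients. The equation
$$\Lambda_{\omega_g}\left(\sq R^h\right)=P$$
has a weak solution if and only if $P$ charges no polar set and $(E,P)$ is polystable. The solution is unique up to automorphisms. It is bounded, continuous or H\"older continuous exactly when the Newtonian potential of $\tr P$ is. On an arbitrary non-compact Hermitian manifold we give a necessary and sufficient condition for a solution asymptotic to a given metric whose mean curvature has finite Green potential. This applies to torsion-free sheaves on normal K\"ahler varieties.
\end{abstract}

\maketitle
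\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold $(M,\omega_g)$ of dimension $n$, the Calabi-Yau theorem \cite{Yau78} solves
$$\left(\omega_g+\sq\p\bp\varphi\right)^n=\mu$$
for every smooth volume form $\mu$ of the correct total mass. The full range of this operator was found later. Ko{\l}odziej \cite{Kol98} obtained continuous solutions for $L^p$ densities, $p>1$. Guedj and Zeriahi \cite{GZ07} proved that a measure of the correct mass is attained in the full mass class if and only if it charges no pluripolar set, and Dinew \cite{Din09} proved uniqueness. Singular varieties were treated in \cite{EGZ09}.

For a holomorphic vector bundle $E$, the Donaldson-Uhlenbeck-Yau theorem \cite{Don85,UY86,LY87} describes when the Hermitian-Yang-Mills tensor $S^h=\Lambda_{\omega_g}(\sq R^h)$ can be a constant multiple of $h$. Wang, Yang and Yau \cite{WYY26a} proposed the equation
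\begin{equation}\label{PHYM}
\Lambda_{\omega_g}\left(\sq R^h\right)=P
\end{equation}
as a bundle counterpart of the Calabi-Yau equation. They showed that if $M$ is compact K\"ahler and $S^{h_0}>0$ for some metric $h_0$, then \eqref{PHYM} has a unique solution for each positive-definite $P$ of class $C^{k,\alpha}$, $k\ge2$. This was extended to Higgs bundles on compact Hermitian manifolds in \cite{FWYY26}. Xiong, Yang and Yau \cite{XYY26a} allowed smooth $P$ that are quasi-positive or lie between barriers. The hypothesis on $h_0$ is equivalent to the positivity of the degrees of all nonzero torsion-free quotients of $E$ \cite{LZZ,WYY26b,XYY26b}. All these results concern compact manifolds and regular data.

In this paper we allow every distribution $P\geq0$, every bundle, and every connected Hermitian manifold. In a local holomorphic frame, with $|\xi|_h^2=\xi^*h\xi$, one has
\begin{equation}\label{local}
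S^h=-\Delta h+Q(h),\qquad \Delta=g^{i\bar j}\p_i\p_{\bar j},\qquad Q(h)=g^{i\bar j}(\p_jh)^*h^{-1}\p_ih\geq0 .
\end{equation}
A \emph{weak metric} is an almost everywhere positive-definite Hermitian tensor $h$ such that
$$h\in W^{1,1}_{\loc},\qquad h^{-1}\in L^\infty_{\loc},\qquad Q(h)\in L^1_{\loc}.$$
It may be unbounded. By the Leibniz rule these conditions do not depend on the frame, and \eqref{local} defines $S^h$ as a distribution. Recall that a non-negative distribution is a Radon measure. A set is \emph{polar} if it has zero Newtonian capacity in real dimension $2n$ (logarithmic capacity if $n=1$). A measure is \emph{diffuse} if it vanishes on all polar Borel sets. Under the curvature hypothesis of \cite{WYY26a}, our result reads as follows.

\begin{thm}\label{simple}
Let $E$ be a holomorphic vector bundle on a compact Hermitian manifold $(M,\omega_g)$ which carries a smooth metric $h_0$ with $S^{h_0}>0$. Let $P$ be a Hermitian tensor with distribution coefficients such that $P\geq\mu\, h_0$ for some nonzero measure $\mu\geq0$. Then \eqref{PHYM} has a weak solution if and only if $P$ is diffuse, and the solution is unique.
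\end{thm}

For example, $P$ may be any positive-definite $L^1$ tensor, or $h_0$ times the area measure of a compact real hypersurface. It cannot have mass on a divisor.

\medskip

The general statement needs some notation. Let $(M,\omega_g)$ be connected, possibly non-compact and incomplete. Fix a smooth volume form $dV$ with $\int\Delta u\,dV=0$ for all $u\in C_c^\infty(M)$, and use it to identify functions with measures. Such a form always exists, and we take $dV=\omega_g^n$ if $\p\bp\omega_g^{n-1}=0$. The manifold is \emph{parabolic} if all bounded $\Delta$-subharmonic functions are constant. In particular compact manifolds are parabolic.

Fix a nonzero smooth function $\rho_0\geq0$ with compact support in a coordinate ball. Put $\rho=\rho_0$ if $M$ is parabolic and $\rho=0$ otherwise, and let $\G$ be the minimal positive Green operator of $\rho-\Delta$. A measure $\mu\geq0$ \emph{has a potential} if $\G\mu\not\equiv\infty$, and $\G\mu$ is then called a \emph{potential}. On a parabolic manifold this says that $\mu$ has finite mass.

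The behaviour at infinity is specified by a smooth metric $h_0$. With $K^{h_0}=h_0^{-1}S^{h_0}$, we assume that
\begin{equation}\label{reference}
|K^{h_0}|_{h_0}\ \text{ has a potential.}
\end{equation}
A weak metric $h$ is \emph{asymptotic to $h_0$} if $e^{-w}h_0\leq h\leq e^wh_0$ almost everywhere, where $w$ is the potential of a diffuse measure.

If $M$ is parabolic, we follow Simpson \cite{Sim88} and define the degree of a saturated coherent subsheaf $F\subset E$ by
\begin{equation}\label{degree}
\deg F=\int_{M\setminus Z}\left(\tr(\pi K^{h_0})-|\bp\pi|^2\right)dV\in[-\infty,\infty).
\end{equation}
Here $Z$ is the set, of codimension at least two, where $F$ is not a subbundle, and $\pi$ is the $h_0$-orthogonal projection onto $F$. We call $F$ \emph{$P$-null} if $P|_F=0$ on $M\setminus Z$.

\begin{defn}\label{stability}
The pair $(E,P)$ is \emph{stable} if $\deg F<\deg E$ for every saturated $F\neq E$, including $F=0$, and $\deg F<0$ for every nonzero $P$-null saturated $F$. It is \emph{polystable} if there is a holomorphic splitting $E=E_0\oplus E_1\oplus\dots\oplus E_m$, where $m\geq 0$ and $E_0$ may be zero, such that
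\begin{itemize}
\item $\deg E=\sum_i\deg E_i$, and $(E_0,P|_{E_0})$ is stable;
\item for $i\geq1$, $E_i$ is $P$-null of degree zero, and $\deg F<0$ for all saturated $0\neq F\subsetneq E_i$.
\end{itemize}
\end{defn}

These conditions are modelled on Bradlow's stability of holomorphic pairs \cite{Bra91}. The following is our main result.

\begin{thm}\label{main}
Let $(M,\omega_g)$ be a connected Hermitian manifold, and let $(E,h_0)$ be a Hermitian holomorphic vector bundle satisfying \eqref{reference}. Let $P\geq0$ be a Hermitian tensor with distribution coefficients. Then \eqref{PHYM} has a weak solution asymptotic to $h_0$ if and only if the following three conditions hold:
\begin{enumerate}
\item $P$ is diffuse;
\item there is a potential $w$ such that $e^{-w}\tr_{h_0}P$ has a potential;
\item $M$ is non-parabolic, or $(E,P)$ is polystable.
\end{enumerate}
Two such solutions differ by a holomorphic automorphism of $E$ preserving $P$. The solution is unique if and only if $M$ is non-parabolic or $(E,P)$ is stable.
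\end{thm}

If $M$ is compact, then \eqref{reference}, condition (2) and the asymptotic requirement hold automatically, and \eqref{degree} is the usual Gauduchon degree. The unique solutions obey a comparison principle, in the spirit of \cite[Theorem 1.2]{WYY26a}.

\begin{thm}\label{comparison}
Suppose that Theorem \ref{main} gives unique solutions $h_P$ and $h_{P'}$ for $P$ and $P'$. Then it does so for $(P+P')/2$, and $h_{(P+P')/2}\geq (h_P+h_{P'})/2$. If $P\leq P'$, then $h_P\leq h_{P'}$.
\end{thm}

The regularity of a solution is decided by a scalar linear equation.

\begin{thm}\label{regularity}
Let $h$ be a weak metric with $S^h=P\geq0$ on a coordinate ball, let $v$ solve $-\Delta v=\tr_{h_0}P$ there, and let $0<\alpha<1$.
\begin{enumerate}
\item $h$ is locally bounded, continuous, or $C^{0,\alpha}_{\loc}$ if and only if $v$ has the same property.
\item For $k\geq0$, $h\in C^{k+2,\alpha}_{\loc}$ if and only if $P\in C^{k,\alpha}_{\loc}$.
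\end{enumerate}
\end{thm}

Thus $h$ is smooth wherever $P$ is, and Theorem \ref{simple} contains \cite[Theorem 1.1]{WYY26a}. If $P\in L^p$ with $n<p<2n$, then $h\in C^{0,2-2n/p}$. This exponent is optimal, and $h$ can be unbounded when $p=n$.

\medskip

We outline the proof of existence. We smooth $P$ and solve Dirichlet problems on an exhaustion of $M$, as is done for the Hermitian-Einstein equation in \cite{NR01,Moc20,WZ24}. There is no $C^0$-estimate, since the limit may be unbounded. A variant of the blow-up argument of \cite{UY86,Sim88} instead bounds the logarithms of the solutions in $L^1_{\loc}$, and a local comparison with Newtonian potentials gives a weak limit $h$. The quadratic term $Q$ is only lower semicontinuous, so at first we only get $S^h=P-D$ with a defect measure $D\geq0$. The key point is that the identity $-\Delta\log\det h=\tr(h^{-1}S^h)$ holds for weak metrics and passes to the limit when $P$ is diffuse. This forces $D=0$. The role of diffuse measures is suggested by the theory of scalar equations with quadratic gradient terms \cite{BGO97,Por02}.

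As an application we solve \eqref{PHYM} on singular spaces. Let $\mathcal E$ be a torsion-free coherent sheaf on a connected compact normal K\"ahler variety $(X,\omega_g)$, and let $M$ be the set where $X$ is smooth and $\mathcal E$ is locally free. Choose a resolution $\varpi:\widehat X\to X$, isomorphic over $M$, such that $\widehat E=\varpi^*\mathcal E/\mathrm{torsion}$ is locally free and $\widehat X\setminus M$ is a divisor $\{s=0\}$. Let $h_0$ be a smooth metric on $\widehat E$.

\begin{cor}\label{sheaves}
Suppose that all nonzero torsion-free quotients of $\mathcal E$ have positive degree. Let $P>0$ be a smooth Hermitian tensor on $M$ with $P\leq C|s|^{-N}h_0$ for some $C$ and $N$. Then \eqref{PHYM} has a unique smooth solution on $M$ asymptotic to $h_0$.
\end{cor}

\begin{remark}
We do not treat tensors $P$ that change sign. For these, uniqueness already fails on line bundles \cite[Section 7]{WYY26a}. On non-compact manifolds we say nothing about reference metrics violating \eqref{reference}.
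\end{remark}

\section{Background materials}

Throughout, $r$ is the rank of $E$, and integrals of functions are taken with respect to $dV$. For two metrics we put $d(h,h')=\max_\alpha|\log\lambda_\alpha|$, where the $\lambda_\alpha$ are the eigenvalues of $h^{-1}h'$. A function $\psi$ is \emph{dominated} if $|\psi|$ is bounded almost everywhere by the potential of a diffuse measure. So $h$ is asymptotic to $h_0$ exactly when $d(h,h_0)$ is dominated.

\subsection{Potential theory}
On a compact manifold $dV$ exists by \cite{Gau77}. On a non-compact one, take adjoint Dirichlet Green functions of an exhaustion, with poles tending to infinity, and normalize them at a point. By Harnack's inequality a subsequence converges to the density of $dV$.

We use the following standard facts.
\begin{itemize}
\item[(P1)] Functions in $W^{1,2}_{\loc}$ have quasi-continuous representatives, which we always use. Potentials are quasi-continuous. An almost everywhere inequality between quasi-continuous functions holds outside a polar set. Proper analytic subsets are polar, and closed polar sets are removable for subharmonic functions bounded above. See \cite{FOT11,Her62}.
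\item[(P2)] A signed Radon measure $\mu$ is diffuse if and only if locally $\mu=f+T$ with $f\in L^1$ and $T\in W^{-1,2}$. In this case $\int u\,d\mu=\int uf+\langle T,u\rangle$ for compactly supported $u\in L^\infty\cap W^{1,2}$. See \cite{BGO96}.
\item[(P3)] The operator $\rho-\Delta$ has a minimal positive Green function $G(x,y)$, which is unchanged if a closed polar set is deleted. Potentials are locally integrable. If $(\rho-\Delta)u=\nu\geq0$ and $|u|$ is bounded by a potential, then $u=\G\nu$. See \cite{Her62,Pin07}.
\end{itemize}

Let $\G^*$ be the adjoint of $\G$, and put $\gamma=\G^*\rho_0>0$. By the maximum principle, $|\G^*\zeta|\leq C_\zeta\gamma$ for every $\zeta\in C^\infty_c(M)$. Hence $\mu$ has a potential if and only if $\int\gamma\,d\mu<\infty$. With the weak Harnack inequality we also obtain the following, for a fixed exponent $s_0>1$.
\begin{itemize}
\item[(P4)] If $\mu_j\ge0$ and $\int\gamma\,d\mu_j$ is bounded, then $\G\mu_j$ is bounded in $L^{s_0}_{\loc}$. If moreover $\mu_j\to\mu$ as distributions and $\int\gamma\,d\mu_j\to\int\gamma\,d\mu$, then $\G\mu_j\to\G\mu$ as distributions.
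\end{itemize}

Suppose that $M$ is parabolic. By minimality $\G\rho\leq1$. So $1-\G\rho$ is bounded and subharmonic, hence constant, hence zero. In particular constants are dominated. Since $\Delta^*1=0$, minimality also gives $\gamma\leq1$, while $\int\rho\gamma=\int\rho\,\G\rho=\int\rho$. By the strong maximum principle $\gamma=1$, that is,
\begin{equation}\label{mass}
\int\rho\,\G\mu=\mu(M).
\end{equation}

\begin{lemma}\label{stokes}
Let $\psi$ be dominated and let $Z$ be a closed polar set. Suppose that $\Delta\psi=\nu_1-\nu_2$ on $M\setminus Z$, where $\nu_1,\nu_2\geq0$ are Radon measures on $M\setminus Z$. If $\nu_2$ has a potential, then so does $\nu_1$, and
\begin{equation}\label{riesz}
\psi=\G(\rho\psi)+\G\nu_2-\G\nu_1 .
\end{equation}
If $M$ is parabolic, then $\nu_1$ and $\nu_2$ have the same total mass, finite or not.
\end{lemma}

\begin{proof}
The function $u=\G(\rho\psi^++\nu_2)-\psi$ satisfies $(\rho-\Delta)u=\rho\psi^-+\nu_1$ on $M\setminus Z$. A diffuse measure does not charge $Z$, so $|u|$ is bounded by a potential on $M\setminus Z$. Now (P3) gives \eqref{riesz}. For the last claim we may assume by symmetry that $\nu_2$ is finite. Integrate \eqref{riesz} against $\rho$ and use \eqref{mass}.
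\end{proof}

\begin{lemma}\label{poisson}
Let $M$ be parabolic, and let $f$ be smooth and integrable with $\int f=0$. Then $\Delta\psi=f$ has a smooth dominated solution, and every non-negative solution is dominated.
\end{lemma}

\begin{proof}
The operator $T\psi=\G(\rho\psi)$ is compact on $C^0(\supp\rho)$. Its fixed points extend to bounded harmonic functions, so they are the constants. By the Fredholm alternative and \eqref{mass}, the range of $1-T$ is $\{u:\int\rho u=0\}$. This contains $\G f$. So we can solve $\psi=\G(\rho\psi-f)$, and $\psi$ is a dominated solution.

Let $\psi'\geq0$ be another solution. For each constant $c$, the function $(\psi-\psi'-c)^+$ is subharmonic and dominated, hence harmonic by Lemma \ref{stokes}. It vanishes identically if it vanishes somewhere. Therefore $\psi-\psi'$ is constant.
\end{proof}

A subscript $\eps$ denotes mollification in a coordinate chart. We fix a partition of unity $\{\chi_k\}$, with $\chi_k\in C_c^\infty(U_k)$, for a locally finite cover by relatively compact coordinate balls $U_k$ on which $E$ is trivial.

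\begin{lemma}\label{smoothing}
Let $p\geq0$ be a Radon measure. If $e^{-w}p$ has a potential for some potential $w=\G\mu$, then one can choose $\mu$, and hence $w$, to be smooth.
\end{lemma}

\begin{proof}
Put $\mu_k=\chi_k\mu$ and $f=2\sum_k(\mu_k)_{\eps_k}$. If $\eps_k$ is small, then $\int\gamma(\mu_k)_{\eps_k}\leq2\int\gamma\,d\mu_k$. By Harnack's inequality for $G(x,\cdot)$, we also have $2\G(\mu_k)_{\eps_k}\geq\G\mu_k$ outside $U_k$. So $f$ has a potential, and on $U_l$,
$$\G f\geq\sum_{U_k\cap U_l=\emptyset}\G\mu_k+\sum_{U_k\cap U_l\neq\emptyset}\G(\mu_k)_{\eps_k}.$$
As $G$ is lower semicontinuous, $\liminf_{\eps\to0}\G(\mu_k)_\eps\geq\G\mu_k$ everywhere. By Fatou's lemma,
$$\int\chi_l\gamma e^{-\G f}dp\leq\int\chi_l\gamma e^{-w}dp+2^{-l}$$
once the finitely many $\eps_k$ in the second sum are small. Each $\eps_k$ is subject to finitely many conditions. Summing over $l$ finishes the proof.
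\end{proof}

\begin{lemma}\label{pairing}
Let $\mu$ be a diffuse measure in a chart and let $\eps_j\to0$. Suppose that the functions $u_j$ are supported in a fixed compact set, are bounded in $L^\infty\cap W^{1,2}$, and converge to $u$ almost everywhere. Then $\int u_j\mu_{\eps_j}\to\int u\,d\mu$.
\end{lemma}

\begin{proof}
Write $\mu=f+T$ as in (P2). Then $f_{\eps_j}\to f$ in $L^1$ and $T_{\eps_j}\to T$ in $W^{-1,2}$, while $u_j\to u$ boundedly almost everywhere and weakly in $W^{1,2}$.
\end{proof}

\subsection{Weak metrics}
In a holomorphic frame we write $t_h=\tr h$ and $q_h=\tr Q(h)=|h^{-1/2}\p h|^2$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
|\p h|^2\leq t_hq_h,\qquad |\p t_h|^2\leq t_hq_h,\qquad |\p h^{-1}|^2\leq\|h^{-1}\|^3q_h .
\end{equation}
So for a weak metric, $h^{-1}$ and $\sqrt{t_h}$ lie in $W^{1,2}_{\loc}$. Since $t_hh^{-1}\geq\mathrm{Id}$, (P1) shows that \emph{$h^{-1}$ is defined and positive-definite outside a polar set}.

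\begin{prop}\label{structure}
Let $h$ be a weak metric such that $S^h$ is a Radon measure, of any sign. Then $S^h$ is diffuse, and in every holomorphic frame
\begin{equation}\label{logdet}
-\Delta\log\det h=\tr(h^{-1}S^h).
\end{equation}
If $S^h\geq0$, then $\Delta h^{-1}\geq0$.
\end{prop}

\begin{proof}
The mollifications $h_\eps$ have locally uniformly bounded inverses. The map $(A,B)\mapsto B^*A^{-1}B$ is jointly convex for $A>0$, so $q_{h_\eps}\leq C(q_h)_\eps$ by Jensen's inequality. Hence $q_{h_\eps}$ is locally uniformly integrable, and $Q(h_\eps)\to Q(h)$ in $L^1_{\loc}$. Since $h\in W^{1,1}_{\loc}$, Friedrichs' lemma gives $\Delta h_\eps-(\Delta h)_\eps\to0$ in $L^1_{\loc}$. Therefore
\begin{equation}\label{mollify}
S^{h_\eps}-(S^h)_\eps\to0\quad\text{in }L^1_{\loc}.
\end{equation}

Fix a unit vector $\xi$ and put $u=\xi^*h\xi$. Then $\nu=\Delta u$ is a Radon measure and $|\p u|^2\leq uq_h$. Let $\theta_N(x)=Nx/(N+x)$ for $x\ge0$. We have $0\leq\theta_N'\leq1$, and $x\theta_N''(x)$ is uniformly bounded and tends to zero pointwise as $N\to\infty$. Letting $\eps\to0$ in
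$$\Delta\theta_N(u_\eps)=\theta_N'(u_\eps)\Delta u_\eps+\theta_N''(u_\eps)|\p u_\eps|^2,$$
we see that $\nu_N=\Delta\theta_N(u)-\theta_N''(u)|\p u|^2$ is a measure with $|\nu_N|\leq|\nu|$. Since $\theta_N(u)\in W^{1,2}_{\loc}$, it is diffuse by (P2). Thus $|\nu_N|\leq 1_{M\setminus Z}|\nu|$ for every polar Borel set $Z$. By dominated convergence $\nu_N\to\nu$ as distributions, so $|\nu|(Z)=0$. By polarization $\Delta h$ is diffuse, and so is $S^h$.

For the smooth metrics $h_\eps$, direct differentiation gives \eqref{logdet} and $\Delta h_\eps^{-1}\geq h_\eps^{-1}S^{h_\eps}h_\eps^{-1}$. By \eqref{CS}, $h_\eps^{-1}$ is locally bounded in $L^\infty\cap W^{1,2}$. The remaining claims now follow from \eqref{mollify} and Lemma \ref{pairing}.
\end{proof}

\begin{lemma}\label{gauss}
Let $h$ be a weak metric with $S^h=P\geq0$. Let $h_F$ and $P_F$ be the restrictions of $h$ and $P$ to a holomorphic subbundle $F$. Then
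\begin{equation}\label{gaussformula}
-\Delta\log\det h_F=\tr(h_F^{-1}P_F)-\sigma_F,\qquad 0\leq\sigma_F\in L^1_{\loc}.
\end{equation}
If $\sigma_F=0$, then the $h$-orthogonal projection onto $F$ is holomorphic.
\end{lemma}

\begin{proof}
In a holomorphic frame adapted to $F$, write
$$h=\begin{pmatrix}h_F&b\\ b^*&c\end{pmatrix},\qquad Y=c-b^*h_F^{-1}b>0,\qquad X_i=\p_ib^*-b^*h_F^{-1}\p_ih_F .$$
Block inversion gives $Q(h)|_F=Q(h_F)+B$ with $B=g^{i\bar j}X_j^*Y^{-1}X_i\geq0$. So $h_F$ is a weak metric, $B\in L^1_{\loc}$, and $S^{h_F}=P_F-B$. Proposition \ref{structure} gives \eqref{gaussformula} with $\sigma_F=\tr(h_F^{-1}B)$.

For smooth metrics one has $\p(b^*h_F^{-1})=Xh_F^{-1}$ and $|X|^2\leq t_hq_h$. We apply this to $h_\eps$. By uniform integrability, the identity holds for $h$ in the sense of distributions. If $\sigma_F=0$, then $X=0$, so $h_F^{-1}b$ is holomorphic. The orthogonal projection is $(x,y)\mapsto(x+h_F^{-1}by,0)$.
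\end{proof}

For the smooth metric $h_0$, the corresponding formula is the classical one: $-\Delta\log\det (h_0)_F$ is the integrand of \eqref{degree}.

\section{Necessary conditions and uniqueness}\label{necessity}

In this section we prove all assertions of Theorem \ref{main} except existence. We assume \eqref{reference}, and we let $h$ be a weak metric asymptotic to $h_0$ with $S^h=P\geq0$.

\begin{thm}\label{necessary}
Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{main} hold. If $M$ is parabolic, then for every saturated $F\subset E$,
\begin{equation}\label{CW}
\deg F=\int_{M\setminus Z}\tr(h_F^{-1}P_F)-\int_{M\setminus Z}\sigma_F,\qquad \deg E=\int_M\tr(h^{-1}P).
\end{equation}
\end{thm}

\begin{proof}
Condition (1) is part of Proposition \ref{structure}. The function $\psi=\log(\det h_0/\det h)$ is dominated, and $\Delta\psi=\tr(h^{-1}P)-\tr K^{h_0}$. By Lemma \ref{stokes}, $\tr(h^{-1}P)$ has a potential. For some potential $w$ we have $h^{-1}\geq e^{-w}h_0^{-1}$ outside a polar set. So $\tr(h^{-1}P)\geq e^{-w}\tr_{h_0}P$, which proves (2).

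Let $M$ be parabolic. The measure $\tr(h_F^{-1}P_F)\leq\tr(h^{-1}P)$ is finite. Applying Lemmas \ref{stokes} and \ref{gauss} to the dominated function $\log(\det (h_0)_F/\det h_F)$ gives \eqref{CW}.

If $\sigma_F=0$, the orthogonal projection onto $F$ is holomorphic on $M\setminus Z$ and extends to $M$ by Hartogs' theorem. Then $E=F\oplus F^\perp$ is a holomorphic, $h$-orthogonal splitting, and we say that $F$ \emph{splits}. From \eqref{CW} we read off two facts.
\begin{itemize}
\item $\deg F\leq\deg E$, with equality if and only if $F$ splits and $F^\perp$ is $P$-null.
\item If $F$ is $P$-null, then $\deg F\leq0$, with equality if and only if $F$ splits.
\end{itemize}
Choose a split $P$-null subbundle $N$ of maximal rank and put $E_0=N^\perp$. Write $N$ as a holomorphic orthogonal sum $E_1\oplus\dots\oplus E_m$ of nonzero bundles with $m$ maximal. Then $\deg E_0=\deg E$ and $\deg E_i=0$ for $i\geq1$. Since $P\geq0$, a direct sum of $P$-null subbundles is $P$-null. So a subsheaf violating the stability of $(E_0,P|_{E_0})$ would contradict the maximality of $N$. A saturated $0\neq F\subsetneq E_i$ of degree zero, $i\geq 1$, would contradict the maximality of $m$. This proves (3).
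\end{proof}

\begin{thm}\label{unique}
Let $h'$ be another weak solution asymptotic to $h_0$. Then $h'$ is the pull-back of $h$ by a holomorphic automorphism preserving $P$. The solution is unique if and only if $M$ is non-parabolic or $(E,P)$ is stable.
\end{thm}

\begin{proof}
Put $A=h^{-1}h'$ and
$$\psi=\log\det\frac{h+h'}2-\frac12\log\det h-\frac12\log\det h'=\tr\log\cosh\left(\tfrac12\log A\right)\geq0 .$$
This function is dominated. Apply Lemma \ref{gauss} to the diagonal $F$ in $(E\oplus E,h\oplus h')$. Together with \eqref{logdet}, it gives
\begin{equation}\label{diagonal}
\Delta\psi=\tr(WP)+\sigma_F,\qquad W=\frac{h^{-1}+h'^{-1}}2-2(h+h')^{-1}=\frac{(A-1)^2}{2A(A+1)}\,h^{-1}\geq0 .
\end{equation}
If $M$ is non-parabolic, \eqref{riesz} gives $\psi\leq0$, so $h=h'$.

If $M$ is parabolic, Lemma \ref{stokes} shows that $\sigma_F=0$ and $\tr(WP)=0$. The projection onto the diagonal is $(x,y)\mapsto(h+h')^{-1}(hx+h'y)$, so $(1+A)^{-1}$ is holomorphic. Its eigenvalues are real, hence constant. Thus $E$ is the holomorphic $h$-orthogonal sum of the eigenbundles of $A$. Since $\tr(WP)=0$, those with eigenvalue different from $1$ are $P$-null. Hence $A^{1/2}$ is the required automorphism. These eigenbundles have degree zero by \eqref{CW}, so $A=1$ if $(E,P)$ is stable. If $(E,P)$ is not stable, then $N\neq0$ in the previous proof, and multiplying $h$ by a constant on $N$ gives other solutions.
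\end{proof}

\section{A priori estimates}

In this section we construct smooth approximate solutions and bound their logarithms in $L^1_{\loc}$ (Theorem \ref{L1estimate}). Let $\kappa$ be the sum of the absolute values of the eigenvalues of $K^{h_0}$. We start from a well-known identity; compare \cite{UY86,Sim88}.

\begin{lemma}\label{identity}
Let $h$ be a smooth metric and $H=h_0^{-1}h$. Let $f$ be smooth on $(0,\infty)$ and $\phi(t)=tf'(t)$. Then
\begin{equation}\label{basic}
\Delta\tr f(H)=\tr\left(\phi(H)(K^{h_0}-K^h)\right)+\Gamma_\phi,\qquad
\Gamma_\phi=\sum_{\alpha,\beta}\frac{\phi(\lambda_\alpha)-\phi(\lambda_\beta)}{\lambda_\alpha-\lambda_\beta}\,\frac{|(\bp H)_{\alpha\beta}|^2}{\lambda_\beta}.
\end{equation}
Here entries are taken in an $h_0$-unitary eigenbasis of $H$ with eigenvalues $\lambda_\alpha$, the row index is $\alpha$, and difference quotients at equal arguments are derivatives. If $S^h\geq0$, then $d^\pm=\tr(\log H)^\pm\geq 0$ satisfy, as distributions,
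\begin{equation}\label{kato}
\Delta d^+\geq-\kappa-\tr_{h_0}S^h,\qquad\Delta d^-\geq-\kappa .
\end{equation}
\end{lemma}

\begin{proof}
The Chern connections differ by $H^{-1}\p^{h_0}H$, so $K^h-K^{h_0}=-g^{i\bar j}\p_{\bar j}(H^{-1}\p_i^{h_0}H)$. Apply $g^{i\bar j}\p_{\bar j}$ to $\p_i\tr f(H)=\tr(\phi(H)H^{-1}\p^{h_0}_iH)$. The entry $(\bp\phi(H))_{\alpha\beta}$ is the difference quotient of $\phi$ times $(\bp H)_{\alpha\beta}$, and $(\p^{h_0}H)_{\beta\alpha}=\overline{(\bp H)_{\alpha\beta}}$. This gives \eqref{basic}.

For \eqref{kato}, note that $K^h=H^{-1}h_0^{-1}S^h$ and that $\Gamma_\phi\geq0$ if $\phi$ is non-decreasing. Take $f(1)=0$, and let non-decreasing functions $\phi\geq0$ increase to $1_{(1,\infty)}$, or let non-decreasing functions $\phi\leq 0$ decrease to $-1_{(0,1)}$.
\end{proof}

The next result is due to Donaldson \cite{Don92} when $P=0$ and $\omega_g$ is K\"ahler. The rescaling argument in its proof goes back to him and is also used in \cite{XYY26a}.

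\begin{prop}\label{dirichlet}
Let $\Omega\Subset M$ be a smooth domain with non-empty boundary, and let $P\geq0$ be smooth on $\overline\Omega$. There is a smooth metric $h$ on $\overline\Omega$ with $S^h=P$ and $h=h_0$ on $\p\Omega$. Every smooth metric $h'$ with $S^{h'}\leq P$ and $h'=h_0$ on $\p\Omega$ satisfies $h'\leq h$.
\end{prop}

\begin{proof}
For the comparison, use \eqref{basic} for the pair $(h,h')$ in place of $(h_0,h)$. Take $f(1)=0$ and $\phi$ non-decreasing and vanishing exactly on $(0,1]$. Then
$$\Delta\tr f(H)\geq\tr\left(\phi(H)(1-H^{-1})K^h\right)\geq0 .$$
By the maximum principle $f(H)=0$, that is, $h'\leq h$.

For existence, let $h_1=e^uh_0$, where $u=0$ on $\p\Omega$ and $-\Delta u$ is a large constant, so that $S^{h_1}\geq0$. We solve $S^h=(1-\tau)S^{h_1}+\tau P$, $0\leq\tau\leq1$, by the continuity method.

The linearization of \eqref{local} with zero boundary values is Fredholm of index zero. Let $\dot h$ be in its kernel and put $X=h^{-1}\dot h$. Apply \eqref{basic} to $(h,h+\eps\dot h)$ with $\phi(t)=t-1$. The terms of order $\eps^2$ give
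$$\tfrac12\Delta\tr X^2=\tr(X^2K^h)+|\bp X|^2\geq0 .$$
So $X=0$, which proves openness.

For closedness, \eqref{kato} and the maximum principle give, uniformly in $\tau$,
\begin{equation}\label{barrier}
d(h,h_0)\leq C\operatorname{dist}(\cdot,\p\Omega).
\end{equation}
It suffices to bound the gradient of $h$, since $W^{2,p}$ and Schauder estimates for \eqref{local} then bound all derivatives. Suppose that the gradients of a sequence of solutions have maxima $R_k\to\infty$, attained at points $x_k\to x$. Dilate holomorphic coordinates about $x_k$ by $R_k$. The dilated metrics have bounded gradient and bounded Laplacian. By $W^{2,p}$ estimates up to the boundary, a subsequence converges in $C^1_{\loc}$ to a non-constant metric $h$ on a closed half-space or on $\C^n$. The half-space is excluded by \eqref{barrier}, which forces $h=h_0(x)$ there.

On $\C^n$, the limit is smooth, $h$ and $h^{-1}$ are bounded, and $S^h=0$ for a constant metric $g$. So $\xi^*h\xi$ and $\xi^*h^{-1}\xi$ are bounded subharmonic functions for every $\xi$. The mean of such a function over $B(0,R)$ tends to its supremum as $R\to\infty$. By polarization there are constant matrices $A\geq h$ and $A'\geq h^{-1}$ such that the means of $|h-A|$ and $|h^{-1}-A'|$ tend to zero. Then $A'=A^{-1}$, so $h\leq A\leq h$. This is a contradiction.
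\end{proof}

For the rest of this section, suppose that $P\geq0$ is diffuse and that $p=\tr_{h_0}P$ has a potential. Put
$$P_j=\sum_{k\leq j}(\chi_kP)_{\eps_j}\geq0,\qquad\Phi_j=h_0^{-1}P_j,\qquad p_j=\tr\Phi_j,$$
where $\eps_j\to0$ so fast that the $k$-th term is supported in $U_k$ and $\int\gamma p_j\to\int\gamma\,dp$. Lemma \ref{pairing} applies to $P_j$ term by term.

Let $M'=M$ if $M$ is non-compact, and $M'=M\setminus\{x_0\}$ with $x_0\notin\supp\rho$ if $M$ is compact. Exhaust $M'$ by smooth domains $M_j\Subset M'$. Let $h_j$ solve $S^{h_j}=P_j$ on $M_j$ with boundary value $h_0$, and extend it by $h_0$ to $M$. Define $H_j$ and $d_j^\pm$ as in Lemma \ref{identity}, and put $d_j=d_j^++d_j^-\geq d(h_j,h_0)$. By \eqref{kato} and the maximum principle for $\rho-\Delta$ on $M_j$,
\begin{equation}\label{green}
d_j\leq\G(\rho d_j+2\kappa+p_j),\qquad d_j^-\leq\G(\rho d_j^-+\kappa).
\end{equation}

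\begin{thm}\label{L1estimate}
The sequence $d_j$ is bounded in $L^{s_0}_{\loc}(M)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is non-parabolic;
\item[(b)] $M$ is parabolic and $(E,P)$ is stable;
\item[(c)] $M$ is parabolic, $P=0$, $\tr K^{h_0}=0$, and $\deg F<0$ for all saturated $0\neq F\subsetneq E$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{green} and (P4), it suffices to bound $\ell_j=\int\rho d_j$. In case (a), $\ell_j=0$. In the other cases, suppose that $\ell_j\to\infty$ along a subsequence. Put
$$\phi_j(t)=\tanh(\ell_j^{-1}\log t),\qquad u_j=\phi_j(H_j).$$
Take $f_j$ with $tf_j'=\phi_j$ and $f_j(1)=0$. Then $\tr f_j(H_j)$ and its gradient vanish on $\p M_j$. Integrating \eqref{basic} over $M_j$, we get
\begin{equation}\label{energy}
\int\Gamma_{\phi_j}+\int\tr(u_jK^{h_0})=\int\tr(u_jH_j^{-1}\Phi_j)\leq\frac1{\ell_j}\int p_j-\ell_j\int\tr\left((u_j^-)^2\Phi_j\right),
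\end{equation}
where $u_j^-$ is the negative part of $u_j$. For the inequality we used that $x=\tanh(y/\ell)$ satisfies $xe^{-y}\leq1/\ell$ for $y\geq0$ and $xe^{-y}\leq-\ell x^2$ for $y\leq0$.

Let $x_\alpha=\phi_j(\lambda_\alpha)$ be the eigenvalues of $u_j$, and put $\Psi_L(y)=\int_0^Le^{\tau y}d\tau$. We have $\log\lambda_\alpha-\log\lambda_\beta=L_{\alpha\beta}(x_\alpha-x_\beta)$ with $L_{\alpha\beta}\geq\ell_j$. Hence for $L\leq\ell_j$,
\begin{equation}\label{lower}
\Gamma_{\phi_j}=\sum_{\alpha,\beta}\frac{\lambda_\alpha/\lambda_\beta-1}{x_\alpha-x_\beta}|(\bp u_j)_{\alpha\beta}|^2\geq\sum_{\alpha,\beta}\Psi_L(x_\alpha-x_\beta)|(\bp u_j)_{\alpha\beta}|^2 .
\end{equation}
Since $\Psi_1\geq e^{-2}$ on $[-2,2]$, the forms $\bp u_j$ are bounded in $L^2(M)$. The $u_j$ are self-adjoint and bounded, so a subsequence converges to some $u$, weakly in $W^{1,2}_{\loc}(M)$ and almost everywhere. By \eqref{energy}, $\int\tr((u_j^-)^2\Phi_j)\to0$. Lemma \ref{pairing} gives
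\begin{equation}\label{null}
\tr\left((u^-)^2h_0^{-1}P\right)=0 .
\end{equation}

From now on $x_\alpha$ denotes the eigenvalues of $u$. The right side of \eqref{lower} is a positive quadratic form in $\bp u_j$ that depends continuously on $u_j$. By lower semicontinuity, for every $L$,
$$\int\sum_{\alpha,\beta}\Psi_L(x_\alpha-x_\beta)|(\bp u)_{\alpha\beta}|^2+\int\tr(uK^{h_0})\leq0 .$$
As $L\to\infty$, $\Psi_L(y)$ increases to $\infty$ for $y\geq0$ and to $1/|y|$ for $y<0$. So $(\bp u)_{\alpha\beta}=0$ whenever $x_\alpha\geq x_\beta$, and
\begin{equation}\label{limit}
\int\sum_{x_\alpha<x_\beta}\frac{|(\bp u)_{\alpha\beta}|^2}{x_\beta-x_\alpha}+\int\tr(uK^{h_0})\leq0 .
\end{equation}
In particular the real functions $\tr u^k$ are holomorphic, so the $x_\alpha$ are constant.

Let $\pi_\tau$ be the spectral projection of $u$ for $(-\infty,\tau]$. It is a polynomial in $u$. The entry $(\bp\pi_\tau)_{\alpha\beta}$ equals $(\bp u)_{\alpha\beta}/(x_\alpha-x_\beta)$ if $x_\alpha\leq\tau<x_\beta$, and it vanishes otherwise. Thus $(1-\pi_\tau)\bp\pi_\tau=0$. By the local regularity theorem of Uhlenbeck and Yau \cite{UY86} (see also \cite{Pop05}), a $W^{1,2}_{\loc}$ orthogonal projection with this property is the projection onto a saturated coherent subsheaf, which we call $F_\tau$. We have
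$$u=\int_0^1(1-\pi_\tau)\,d\tau-\int_{-1}^0\pi_\tau\,d\tau,\qquad\int_{-1}^1|\bp\pi_\tau|^2d\tau=\sum_{x_\alpha<x_\beta}\frac{|(\bp u)_{\alpha\beta}|^2}{x_\beta-x_\alpha}.$$
So \eqref{limit} becomes
\begin{equation}\label{destabilize}
\int_0^1(\deg E-\deg F_\tau)\,d\tau+\int_{-1}^0(-\deg F_\tau)\,d\tau\leq0 .
\end{equation}
For $\tau<0$ we have $\tau^2\pi_\tau\leq(u^-)^2$ outside a polar set, so $F_\tau$ is $P$-null by \eqref{null}.

In case (b), both integrands in \eqref{destabilize} are non-negative. Stability forces $F_\tau=E$ for $\tau>0$ and $F_\tau=0$ for $\tau<0$, so $u=0$. In case (c), it follows in the same way that $u$ is a constant multiple of the identity. Moreover $\log\det H_j$ is harmonic on $M_j$ with zero boundary values, so $\det H_j=1$. Hence $u_j$ is nowhere definite, and again $u=0$.

Therefore $d_j/\ell_j\to0$ almost everywhere. By \eqref{green} and (P4), $d_j/\ell_j$ is bounded in $L^{s_0}_{\loc}$. So $1=\int\rho d_j/\ell_j\to0$, a contradiction.
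\end{proof}

\section{Proofs of main results}

In this section we prove Theorems \ref{main}, \ref{simple} and \ref{comparison}. We first pass to the limit in the sequence $h_j$ constructed above.

\begin{thm}\label{compactness}
In each case of Theorem \ref{L1estimate}, a subsequence of $h_j$ converges almost everywhere to a weak metric $h$ asymptotic to $h_0$ with $S^h=P$.
\end{thm}

\begin{proof}
\emph{Step 1: local bounds.} By \eqref{kato} and the mean value inequality, $d_j^-$ is locally uniformly bounded on $M'$. If $M$ is compact, \eqref{green} also bounds it near $x_0$, because $x_0\notin\supp\rho$. So $h_j^{-1}$ is locally uniformly bounded on $M$.

Let $B\subset M$ be a small coordinate ball with a holomorphic frame, and write $t_j=t_{h_j}$ and $q_j=q_{h_j}$. Let $v_j\geq0$ solve $-\Delta v_j=\tr P_j$ in $B$ with zero boundary values. Then $v_j$ is bounded in $L^{s_0}(B)$ and converges in $L^1(B)$ to the Green potential $v$ of $\tr P$ on $B$. Fix $c>\sup_B\tr h_0$. By \eqref{local} and \eqref{CS}, on $B\cap M_j$,
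$$\Delta t_j=q_j-\tr P_j,\qquad\Delta\log t_j\geq-\frac{\tr P_j}{t_j},\qquad\Delta\log(c+v_j)\leq-\frac{\tr P_j}{c+v_j}.$$
Hence $\log^+\left(t_j/(c+v_j)\right)$ is subharmonic where it is positive. It vanishes near $B\setminus M_j$, so it is subharmonic on $B$. It is at most $C+d_j$, which is bounded in $L^1(B)$. The mean value inequality gives
\begin{equation}\label{upper}
t_j\leq C(1+v_j)\quad\text{on }\tfrac12B .
\end{equation}
For $\zeta\in C_c^\infty(\frac12B\cap M')$ and large $j$, it follows that
$$\int\zeta q_j=\int\zeta\tr P_j+\int t_j\Delta^*\zeta\leq C_\zeta.$$
By \eqref{CS}, $h_j^{-1}$ is bounded in $W^{1,2}_{\loc}(M')$, and $h_j$ is bounded in $W^{1,s_1}_{\loc}(M')$ with $s_1=2s_0/(s_0+1)>1$. We pass to a subsequence that converges to some $h$, weakly in this space and almost everywhere.

\emph{Step 2: the defect measure vanishes.} We may assume that $Q(h_j)$ converges as measures on $M'$. For each $\xi$, the quantity $\xi^*Q(h)\xi$ is non-negative and convex in $(h,\p h)$. By lower semicontinuity, $Q(h)\in L^1_{\loc}(M')$, and the limit is $Q(h)+D$ with $D\geq0$. So $h$ is a weak metric on $M'$ with $S^h=P-D$. By Proposition \ref{structure}, $D$ is diffuse, and
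$$\tr\left(h^{-1}(P-D)\right)=-\Delta\log\det h=-\lim_j\Delta\log\det h_j=\lim_j\tr(h_j^{-1}P_j)=\tr(h^{-1}P).$$
The last equality is Lemma \ref{pairing}. Since $h^{-1}>0$ outside a polar set, $D=0$.

\emph{Step 3: the point $x_0$.} Suppose that $M$ is compact. By \eqref{upper}, $t_h\leq C(1+v)$ near $x_0$, and we may take $C\geq1$. For a unit vector $\xi$, the function $\xi^*h\xi-Cv$ is bounded above, and its Laplacian is at least $\xi^*Q(h)\xi$ away from $x_0$. By (P1) it is subharmonic across $x_0$. It follows that $h\in W^{1,1}$ and $Q(h)\in L^1$ near $x_0$, and that $S^h$ is a measure. By Proposition \ref{structure} it has no atom at $x_0$. So $S^h=P$ on $M$.

\emph{Step 4: the asymptotic condition.} The functions $d_j$ converge to $d_\infty=\tr|\log(h_0^{-1}h)|$ almost everywhere, and hence in $L^1_{\loc}$. By \eqref{green} and (P4),
$$d(h,h_0)\leq d_\infty\leq\G(\rho d_\infty+2\kappa+p).$$
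The right side is the potential of a diffuse measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{necessity}, it remains to prove existence under (1)--(3). By Lemma \ref{smoothing}, we may take $w=\G f$ in (2) with $f\geq0$ smooth. The metric $e^wh_0$ is asymptotic to $h_0$. Its mean curvature is $K^{h_0}+f-\rho w$, so it satisfies \eqref{reference}. In the parabolic case it defines the same degrees, by \eqref{mass}. Replacing $h_0$ by $e^wh_0$, we may assume that $\tr_{h_0}P$ has a potential. If $M$ is non-parabolic, Theorem \ref{compactness} completes the proof.

Let $M$ be parabolic, and let $E=\bigoplus E_i$ be as in Definition \ref{stability}. Each $\deg E_i$ is finite, so the second fundamental form of $E_i$ is in $L^2$. Hence $k_i=h_0|_{E_i}$ satisfies \eqref{reference}. On $E_0$, case (b) gives a solution asymptotic to $k_0$. For $i\geq1$, Lemma \ref{poisson} gives a dominated $\psi_i$ with $\Delta\psi_i=\tr K^{k_i}/\operatorname{rk}E_i$. The metric $e^{\psi_i}k_i$ defines the same degrees as $k_i$ and falls under case (c). We obtain a metric on $E_i$, asymptotic to $k_i$, whose Hermitian-Yang-Mills tensor is zero. Since $P\geq0$, we have $P=P|_{E_0}\oplus0$. So the direct sum $h$ of these metrics solves \eqref{PHYM}, and it is asymptotic to $k=\bigoplus k_i$.

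Finally, $\psi=\log(\det k/\det h_0)\geq0$ by Fischer's inequality. Its Laplacian is integrable with integral $\deg E-\sum\deg E_i=0$. So $\psi$ is dominated by Lemma \ref{poisson}. From $h_0\leq(m+1)k$ we get $d(k,h_0)\leq\psi+r\log(m+1)$. Thus $h$ is asymptotic to $h_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
We first check that on a compact manifold every weak solution $h$ is asymptotic to $h_0$. For $\psi=\log(\det h/\det h_0)$, the measure $\nu=(\rho-\Delta)\psi$ is diffuse by Proposition \ref{structure}, and $|\psi|\leq\G|\nu|$. Since $h^{-1}$ is bounded, $d(h,h_0)\leq|\psi|+C$.

Condition (2) holds with $w=0$. If $K^{h_0}>0$, then $\deg F<\deg E$ for $F\neq E$ by \eqref{degree}. If $P$ is diffuse, then so is $\mu$, and no nonzero subsheaf is $P$-null. So $(E,P)$ is stable, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
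The tensor $P''=(P+P')/2$ satisfies (1) and (2), with the sum of the two potentials $w$. A $P''$-null subsheaf is $P$-null, so in the parabolic case $(E,P'')$ is stable. Construct $h_j,h_j',h_j''$ for $P,P',P''$ using the same reference metric, the same $M_j$ and the same $\eps_j$. By the convexity of $Q$, we have $S^{(h_j+h_j')/2}\leq P_j''$. Proposition \ref{dirichlet} gives $(h_j+h_j')/2\leq h_j''$. It also gives $h_j\leq h_j'$ if $P\leq P'$. We conclude by passing to a common convergent subsequence.
\end{proof}

\section{Regularity of weak solutions}

In this section we prove Theorem \ref{regularity}. We work in a holomorphic frame, on small balls $B_R=B(x,R)$ with $x$ in a compact set. Let $\G_R$ be the Dirichlet Green operator of $-\Delta$ on $B_R$. For a measure $\mu\geq0$, put $m_\mu(R)=\sup_{B_R}\G_R\mu$.

If $-\Delta v=\mu$, then $v-\G_R\mu$ is harmonic in $B_R$. By the minimality of $\G_R\mu$ and the interior gradient estimate, for $0<\theta\leq1/2$,
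\begin{equation}\label{oscillation}
m_\mu(R)\leq\osc_{B_R}v,\qquad\osc_{B_{\theta R}}v\leq C\theta\osc_{B_R}v+Cm_\mu(R).
\end{equation}
Consequently $v$ is locally bounded, continuous, or $C^{0,\alpha}_{\loc}$ if and only if $m_\mu(R)$ is finite, $o(1)$, or $O(R^\alpha)$ respectively, locally uniformly in $x$. These properties pass from $\mu$ to any measure between $0$ and $C\mu$. So we may assume that $-\Delta v=\mu=\tr P$, the trace being taken in the frame.

\begin{proof}[Proof of Theorem \ref{regularity}]
If $h$ is locally bounded, then $-\Delta\log\det h\geq c\mu$ locally by \eqref{logdet}. Hence $m_\mu(R)\leq C\osc_{B_R}h$. This proves the three ``only if'' statements in (1).

\emph{Boundedness.} The function $t_h-v$ is subharmonic, hence locally bounded above. So $h$ is locally bounded if $v$ is.

\emph{Continuity.} Let $v$ be continuous. For unit vectors $\xi$, the functions $\xi^*h\xi-v$ and $\xi^*h^{-1}\xi$ are locally bounded and subharmonic, the second by Proposition \ref{structure}. For any such function $u$, the weak Harnack inequality gives
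$$\frac1{|B_R|}\int_{B_R}\Big(\sup_{B_{2R}}u-u\Big)\leq C\Big(\sup_{B_{2R}}u-\sup_{B_R}u\Big)\to0\qquad(R\to0).$$
By polarization there are matrices $A$ and $A'$ such that the means of $|h-A|$ and $|h^{-1}-A'|$ over $B_R$ tend to zero, and such that $h\leq A+o(1)$ and $h^{-1}\leq A'+o(1)$ on $B_R$. Then $A'=A^{-1}$, and so $\sup_{B_R}|h-A|\to0$. As $x$ is arbitrary, $h$ is continuous.

\emph{H\"older continuity.} Let $v\in C^{0,\alpha}_{\loc}$, and put $\delta(R)=\osc_{B_R}h$. The function
$$\psi=\tr\left(h(x)^{-1}h\right)-\log\det\left(h(x)^{-1}h\right)-r$$
satisfies $0\leq\psi\leq C\delta(R)^2$ on $B_R$. By \eqref{local} and \eqref{logdet}, $\Delta\psi\geq cq_h-C\mu$. Therefore
\begin{equation}\label{quadratic}
m_{q_h}(R)\leq C\delta(R)^2+Cm_\mu(R).
\end{equation}
Since $h-\G_R(P-Q(h))$ is harmonic, we obtain as in \eqref{oscillation} that
$$\delta(\theta R)\leq C\theta\delta(R)+C\delta(R)^2+CR^\alpha .$$
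Fix $\theta$ with $C\theta\leq\theta^\alpha/4$. By continuity, $C\delta(R)\leq\theta^\alpha/4$ for small $R$. Then $\delta(\theta R)\leq\frac12\theta^\alpha\delta(R)+CR^\alpha$, and iteration gives $\delta(R)=O(R^\alpha)$. This proves (1).

For (2), let $P\in C^{k,\alpha}_{\loc}$. Then $m_\mu(R)=O(R^2)$, and $\delta(R)=O(R^{3/4})$ by (1). By \eqref{quadratic}, $m_{q_h}(R)=O(R^{3/2})$. The Green function of $B_R$ with pole $x$ is at least $cR^{2-2n}$ on $B_{R/2}$, so $\int_{B_{R/2}}q_h\leq CR^{2n-1/2}$. Summing over dyadic annuli, we see that $\int|x-y|^{1-2n}q_h(y)\,dV(y)$ is locally bounded. By Green's representation formula, $\p h$ is locally bounded. Hence $\Delta h\in L^\infty_{\loc}$ and $h\in C^{1,\alpha}_{\loc}$. Schauder estimates now give $h\in C^{k+2,\alpha}_{\loc}$. The converse is clear from \eqref{local}.
\end{proof}

\section{The equation on singular varieties and on line bundles}

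In this section we prove Corollary \ref{sheaves} and illustrate the hypotheses of Theorem \ref{main} in rank one.

\begin{proof}[Proof of Corollary \ref{sheaves}]
Let $\Sigma=\{s=0\}$, and normalize the metric on $\mathcal O(\Sigma)$ so that $|s|\leq1$. The form $\varpi^*\omega_g$ is smooth on $\widehat X$, and $\Sigma$ is polar. So there are compactly supported cut-off functions $\chi$ on $M$, equal to $1$ on any given compact set, with $\int\sq\p\chi\wedge\bp\chi\wedge\omega_g^{n-1}$ arbitrarily small. Hence $M$ is parabolic \cite[Theorem 5.1]{Gri99}. Condition \eqref{reference} holds because $\sq R^{h_0}\wedge\varpi^*\omega_g^{n-1}$ is smooth on $\widehat X$.

Since $X\setminus M$ has codimension at least two, $\varpi^*\omega_g^{n-1}$ has integral zero on each component of $\Sigma$. By the Poincar\'e-Lelong formula, $-\log|s|^2\geq0$ has an integrable Laplacian on $M$ with integral zero. It is dominated by Lemma \ref{poisson}. This gives condition (2).

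Let $F\subsetneq\mathcal E|_M$ be saturated. The ratios of its Pl\"ucker coordinates in a local meromorphic frame of $\mathcal E$ extend meromorphically across $X\setminus M$, by Levi's theorem. So $F$ extends to a saturated subsheaf $\mathcal F\subset\mathcal E$, and then to a saturated subsheaf $\widehat F\subset\widehat E$. By the Chern-Weil formula for subsheaves \cite[Chapter V]{Kob87}, the degree \eqref{degree} equals $2\pi n\,c_1(\widehat F)\cdot[\varpi^*\omega_g]^{n-1}$. This is the degree of $\mathcal F$, because the components of $\Sigma$ do not contribute. By hypothesis $\deg F<\deg E$. As $P>0$, there are no nonzero $P$-null subsheaves. So $(E,P)$ is stable, and Theorems \ref{main} and \ref{regularity} apply.
\end{proof}

\begin{example}
The bound on $h^{-1}$ in the definition of a weak metric cannot be omitted. Let $\eta$ be a nonzero holomorphic section of $\mathcal O(1)$ on $\mathbb P^1$, and put $|\xi|_h^2=|\eta(\xi)|^2$ on $\mathcal O(-1)$. Then $h$ is smooth and positive almost everywhere, $Q(h)$ is locally bounded, and $S^h=0$. But $(\mathcal O(-1),0)$ is not polystable.
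\end{example}

\begin{example}
Consider the trivial line bundle on the Euclidean plane $\C$, with
$$h_0=(1+|z|^2)^{-a},\qquad P=(1+|z|^2)^{-b}.$$
Condition (3) says that $a>0$. If $b>a+1$, then (2) holds with $w=0$. If $b=a+1$, then $\tr_{h_0}P$ has infinite mass, but (2) still holds, because $2\log\log(e+|z|^2)$ is dominated by Lemma \ref{poisson}. If $b<a+1$, then (2) fails. Indeed, the Laplacian of a potential $w$ has total mass zero by \eqref{mass}. So the mean of $w$ over $\{|z|=R\}$ is $o(\log R)$, and Jensen's inequality shows that $e^{-w}\tr_{h_0}P$ has infinite mass. Thus a solution asymptotic to $h_0$ exists if and only if $0<a\leq b-1$.
\end{example}

\end{document}
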